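# The Self-Trapping Line of the One-Dimensional Holstein Model in the Adiabatic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest band and the effective mass of one electron on the infinite Holstein chain are studied rigorously at large hopping $J$, measured in units of the phonon energy. The mass is shown to change from the Landau–Pekar power law to exponential growth along the line $g^2=\pi^2J/[\ln J-\frac32\ln\ln J+O(1)]$. The transition becomes sharp as $J\to\infty$, and across it the band and the mass converge to those of a Mathieu operator. The line lies asymptotically below the empirical line $g=1+\sqrt J$, by a factor $\pi/\sqrt{\ln J}$.

## I. Introduction

A Holstein polaron [1] moves like a free particle at weak coupling and is exponentially heavy at strong coupling. The change is analytic at finite parameters [2], so a line separating the two behaviors can be independent of the chosen criterion only asymptotically. From variational data for $J/\hbar\omega\le9$, Romero, Brown and Lindenberg [3] proposed the line $g=1+\sqrt{J/\hbar\omega}$. They found it consistent with the effective mass [4] and expected it to remain accurate in the adiabatic limit.

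Following [5], we take self-trapping to mean the change from a free-particle-like mass to an exponentially large one. We prove that this change does become sharp, but along a different line. With $\hbar\omega=1$,

$$g_{ST}^2=\frac{\pi^2J}{\ln J-\frac32\ln\ln J+O(1)}.\tag{1}$$

The $O(1)$ term is of the size of the intrinsic width of the transition.

The closest earlier work is that of Barišić and Barišić [6]. They used moving coordinates [7] to describe, within the adiabatic approximation, the bands of a large polaron in the periodic Peierls–Nabarro potential. That physical picture underlies this paper. Exact diagonalization up to $J=100$ shows no distinguished coupling in one dimension [8]. The classical Peierls–Nabarro barrier has a rigorous exponentially small upper bound [9] and has been studied by exponential asymptotics [10]. The Landau–Pekar formula [11] has been proved for the continuum Fröhlich model [12], where there is no pinning.

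We know of no earlier proof that locates the transition in the quantum lattice model. The difficulty is that on the line (1) the barrier is of order $1/J$, up to logarithms, and so is far smaller than the zero-point energy of the lattice.

With $x\in\mathbb Z$ the electron position and $q_n=b_n+b_n^\dagger$, the Hamiltonian is

$$H\Psi=J[2\Psi(x,q)-\Psi(x+1,q)-\Psi(x-1,q)]+(N-gq_x)\Psi,\qquad N=\sum_n\left(-\partial_n^2+\tfrac14q_n^2-\tfrac12\right).$$

This is the Hamiltonian of [3] plus the constant $2J$. Let $E(k)$ be its lowest energy at crystal momentum $|k|\le\pi$. The bandwidth is $W=\max_kE(k)-E(0)$, and the mass is given by $m^*/m_0=2J/E''(0)$. Put

$$\lambda=\frac{g^2}{2J},\qquad M=\frac{32}{15}J\lambda^4,\qquad m_{LP}=JM\,m_0,\qquad p=M\Delta .$$

Here $m_{LP}$ is the Landau–Pekar mass. The barrier $\Delta$ is the energy difference between the bond-centered and site-centered static polarons of Sec. II.

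Let $\varepsilon_p(k)$ be the lowest band of the Mathieu operator $-d^2/dX^2+p\sin^2\pi X$. Let $\varphi_p>0$ be its periodic ground state, normalized on $[0,1]$.

**Theorem.** *Let $\lambda\to0$ along any sequence of parameters with $J\ge\lambda^{-7}$.*

*(a) $p\asymp J^2\lambda^3e^{-\pi^2/\lambda}$.*

*(b) If $p$ stays bounded, then uniformly in $k$,*

$$M[E(k)-E(0)]=\varepsilon_p(k)-\varepsilon_p(0)+o(1),\qquad \frac{m^*}{m_{LP}}=\int_0^1\frac{dX}{\varphi_p(X)^2}+o(1).$$

*(c) If $p\to\infty$, then*

$$\ln\frac{m^*}{m_{LP}}\ge\Big(\frac2\pi-o(1)\Big)\sqrt p,\qquad MW\le\pi^2\,\frac{m_{LP}}{m^*}.$$

*If also $\Delta\to0$, then $\ln(m^*/m_{LP})\le C\sqrt p$.*

Throughout, $c$ and $C$ are positive constants independent of $J$ and $\lambda$, and $\asymp$ denotes two-sided bounds with such constants. Equation (1) is deduced in Sec. III E.

## II. Characteristic Energies

### A. The static polaron at an arbitrary position

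Put $\alpha^2=J\lambda^2$ and $y=\lambda n$. Write an electron state as $\sqrt\lambda\,u(y)$ and a deformation as $gq_n=\alpha^2v(y)$.

On $\lambda\mathbb Z$ let $(f,h)=\lambda\sum fh$, without complex conjugation. Let $\nabla$ be the difference quotient, $\nabla^2$ the lattice Laplacian, and $\|\cdot\|$, $\|\cdot\|_1$ the $L^2$ and $H^1$ norms. Then $\sum q_n^2=\alpha^2\|v\|^2/2$, and the static energy is $\alpha^2$ times

$$\mathcal E(u)+\tfrac18\|v-4u^2\|^2,\qquad \mathcal E(u)=\|\nabla u\|^2-2\|u^2\|^2,\qquad\|u\|=1.\tag{2}$$

Let $Q=\operatorname{sech}y/\sqrt2$ and $Q_z=Q(\cdot-z)$. We use two known facts about the continuum problem.

- The minimum of $\mathcal E$ is $-1/3$. Nonnegative minimizing sequences converge in $H^1$ to $Q$ after translation [13].
- $L_-=-\partial^2+1-4Q^2$ is positive definite on $Q^\perp$, and $L_+=L_--8Q^2$ is positive definite on $\{Q,Q'\}^\perp$ [14].

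Lattice functions are compared with the continuum by linear interpolation. For functions bounded in $H^1$, this preserves $\|\nabla u\|$ and changes the $L^2$ and $L^4$ norms by $o(1)$. Hence:

**(S)** If $u\ge0$ and (2) is at most $-1/3+o(1)$, then $\|u-Q_z\|+\|v-4Q_z^2\|\to0$ for suitable real $z$.

**Lemma 1.** *For small $\lambda$ there are $u_z,\mu_z,\nu_z$, analytic in $|\mathrm{Im}\,z|<5/4$ and real for real $z$, such that*

$$A_zu_z=0,\qquad (u_z,u_z)=1,\qquad (u_z,Q_z')=0,\tag{3}$$

*where $A_z=-\nabla^2-v_z+\mu_z$ and $v_z=4u_z^2+\nu_zQ_zQ_z'$. They are covariant under lattice translations and reflections, and*

$$\|u_z-Q_z\|_1+|\mu_z-1|+|\nu_z|\le C\lambda^2,\qquad |u_z(y)|\le Ce^{-|y-\mathrm{Re}\,z|/2}.$$

*The reduced resolvent $R_z=(A_z+u_z\otimes u_z)^{-1}-u_z\otimes u_z$ is uniformly bounded from $H^{-1}$ to $H^1$. For real $z$ and $f$,*

$$(f,A_zf)\ge c\|f\|_1^2\ \ (f\perp u_z),\qquad (f,(A_z-8u_z^2)f)\ge c\|f\|_1^2\ \ (f\perp u_z,Q_z').\tag{4}$$

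*Proof.* The triple $(Q_z,1,0)$ solves (3) up to $O(\lambda^2)$. The linearization there is the lattice version of

$$(f,m,n)\mapsto\big(L_+f+mQ_z-nQ_z^2Q_z',\ 2(Q_z,f),\ (Q_z',f)\big),$$

with $L_+$ centered at $z$. It is Fredholm of index zero from $H^1\times\mathbb C^2$ to $H^{-1}\times\mathbb C^2$.

Suppose it had no uniformly bounded inverse. There would be unit vectors whose images tend to zero as $\lambda\to0$, and we may assume that $z$ converges. A subsequence converges weakly and locally uniformly to a solution of the homogeneous continuum system. The limit is nonzero, since otherwise $(1-\nabla^2)f\to0$ in $H^{-1}$.

Integrals of products of $Q_z$ and its derivatives do not depend on $z$, by Cauchy's theorem. Pairing the first equation with $Q_z'$ gives $n=0$. Pairing it with the translate of $\Lambda=Q+yQ'$ gives $m=0$, because $L_+\Lambda=-2Q$ and $\int Q\Lambda=1/2$. The Wronskian then shows $f\propto Q_z'$, and the last equation gives $f=0$, a contradiction.

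The contraction mapping theorem now gives a locally unique analytic solution, and uniqueness gives covariance. The same compactness argument with $L_-$ bounds $R_z$. It also gives (4), since a violating sequence would have a nonzero weak limit contradicting the positivity of $L_\pm$. Finally, $(\frac12-\nabla^2)|u_z|\le0$ for $|y-\mathrm{Re}\,z|\ge C$, so the maximum principle gives the decay. ∎

Cauchy's estimates extend these bounds to $z$-derivatives in $|\mathrm{Im}\,z|\le1$. For real $z$, (4) shows that $u_z>0$ is the electronic ground state in the deformation $v_z$. The static energy is therefore $\alpha^2\mathcal V(z)$, where

$$\mathcal V(z)=\tfrac18(v_z,v_z)-\mu_z=-\tfrac13+O(\lambda^2).$$

### B. The barrier

Reflection symmetry gives $\nu_0=\nu_{\lambda/2}=0$, so $u_0$ and $u_{\lambda/2}$ are critical points of $\mathcal E$. Define

$$D=\mathcal V(\lambda/2)-\mathcal V(0)=\mathcal E(u_{\lambda/2})-\mathcal E(u_0),\qquad\Delta=\alpha^2D.$$

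The next lemma proves part (a). It uses the Fourier rearrangement $\hat u\mapsto|\hat u|$ (see [15]).

**Lemma 2.** $D\asymp\lambda^{-3}e^{-\pi^2/\lambda}$.

*Proof.* Let $\Xi=\pi/\lambda$ and $\sigma(\xi)=4\lambda^{-2}\sin^2(\lambda\xi/2)$. A real sequence that is even about a site ($+$) or a bond ($-$) has a real even Fourier transform $\phi$ about its center. Restrict $\phi$ to $[-\Xi,\Xi]$, extend it by zero, and use the measure $d\xi/2\pi$. The energy becomes

$$\mathcal E_\pm(\phi)=\int\sigma\phi^2-2\phi^{*4}(0)\mp4\phi^{*4}(2\Xi).$$

Let $\phi_+$ and $\phi_-$ be the transforms of $u_0$ and $u_{\lambda/2}$. They are uniformly Lipschitz on $[-\Xi,\Xi]$. In the norm corresponding to $H^1$, they lie within $O(\lambda^2)$ of $\hat Q=(\pi/\sqrt2)\operatorname{sech}(\pi\xi/2)$. By (4), normalized even $\phi$ in a fixed neighborhood of $\hat Q$ satisfy

$$\mathcal E_\pm(\phi)\ge\mathcal E_\pm(\phi_\pm)+c\|\phi-\phi_\pm\|^2.\tag{5}$$

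Since $\hat Q>0$, both $|\phi_\pm|$ lie in this neighborhood. As $\mathcal E_+(|\phi_+|)\le\mathcal E_+(\phi_+)$, it follows that $\phi_+\ge0$.

*Step 1: $\phi_+\asymp\hat Q$ on $[-\Xi,\Xi]$.* The Euler–Lagrange equations are

$$\phi_+=\mathcal T\phi_+,\qquad \mathcal Tw(\xi)=\frac4{\mu_0+\sigma(\xi)}\sum_{m=-1}^1w^{*3}(\xi+2m\Xi),\qquad(1+\xi^2)\hat Q=4\hat Q^{*3}.$$

They imply $\phi_+=\hat Q+O(\lambda^2)$ uniformly. On $[-\Xi,\Xi]$ set $w_\pm=\hat Q\,e^{\pm a\lambda^2(1+\xi^2)}$. We choose first $\xi_0$ large, then $a$ large, then $\lambda$ small. The constants in this step do not depend on $a$.

Fix $\xi_0\le|\xi|\le3\Xi$. Give the plane $\xi_1+\xi_2+\xi_3=\xi$ the probability density proportional to $\prod\hat Q(\xi_i)$. Let $Z=\xi^2-\sum\xi_i^2-2$, and let $\mathcal A$ be the event $\max|\xi_i|\le\Xi$. Then

$$4w_\pm^{*3}(\xi)=(1+\xi^2)\hat Q(\xi)e^{\pm a\lambda^2(1+\xi^2)}\;\mathbb E[e^{\mp a\lambda^2Z};\mathcal A].\tag{6}$$

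With $t=\frac12(\sum|\xi_i|-|\xi|)$, the density is $\asymp\xi^{-2}e^{-\pi t}$. The set $t=0$ is a triangle of area $\asymp\xi^2$. Hence, for $s,\theta\ge0$,

$$\mathbb P(t>s)\le C|\xi|^{-1}e^{-s},\qquad\mathbb P(Z\le\theta\xi^2)\le C(\theta+|\xi|^{-1}).$$

Put $h=a\lambda^2\xi^2$, and note that $h=o(|\xi|)$. The second bound gives $\mathbb E\,e^{-a\lambda^2\max(Z,0)}\le(1+ch)^{-1}$. Also $Z\ge-2-2t(|\xi|+t)$, and $|\xi|+t\le3\Xi$ on $\mathcal A$. By the first bound, negative values of $Z$ therefore add at most $Ca\lambda^2=Ch/\xi^2$. After decreasing $c$,

$$\mathbb E[e^{-a\lambda^2Z};\mathcal A]\le\frac1{1+ch},\qquad\mathbb E[e^{a\lambda^2Z};\mathcal A]\ge\mathbb P(\mathcal A)^2(1+ch),$$

where the second inequality follows from the first by Cauchy–Schwarz.

For $\xi_0\le|\xi|\le\Xi$, three other effects change $\mathcal Tw_\pm/w_\pm$, each by at most a factor $1+C\lambda^2\xi^2$:

- the ratio $(1+\xi^2)/(\mu_0+\sigma)$;
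- the probability $\mathbb P(\mathcal A)\ge1-C|\xi|^{-1}e^{-(\Xi-|\xi|)}$;
- the terms $m=\pm1$. For $w_-$ they can be dropped. For $w_+$ they multiply our bound by at most $1+2e^{-2(\Xi-|\xi|)}$, because the prefactor in (6) has logarithmic derivative below $-1$ on $[\xi_0,3\Xi]$.

For large $a$ the factor $1+ch$ dominates all three. Thus $\mathcal Tw_+\le w_+$ and $\mathcal Tw_-\ge w_-$ for $|\xi|\ge\xi_0$, while $w_-\le\phi_+\le w_+$ for $|\xi|\le\xi_0$. Positivity of the convolutions and $\sigma\ge4\xi^2/\pi^2$ give

$$\|(\phi_+-w_+)_+\|_{L^1}\le C\xi_0^{-2}\|(\phi_+-w_+)_+\|_{L^1},$$

and the same holds for $(w_--\phi_+)_+$. Both therefore vanish, which proves Step 1.

*Step 2: the two bounds.* By (5),

$$D\le\mathcal E_-(\phi_+)-\mathcal E_+(\phi_+)=8\phi_+^{*4}(2\Xi)\le C\lambda^{-3}e^{-\pi^2/\lambda}.$$

Comparing both states with the site-centered state $|\phi_-|$ gives

$$D\ge4\big[\phi_-^{*4}+|\phi_-|^{*4}\big](2\Xi)+c\big\||\phi_-|-\phi_+\big\|^2.\tag{7}$$

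The first term has a nonnegative integrand. The second term and the Lipschitz bound give

$$\sup\big||\phi_-|-\phi_+\big|\le CD^{1/3}\le C\lambda^{-1}e^{-\pi^2/3\lambda}.$$

On $|\xi|\le0.6\,\Xi$ this is much smaller than $\phi_+\ge ce^{-0.3\pi^2/\lambda}$. So $\phi_-$ does not change sign there, and $\phi_-\ge c\hat Q$. The region where all four momenta lie in $[0.4\,\Xi,0.6\,\Xi]$ now contributes at least $c\lambda^{-3}e^{-\pi^2/\lambda}$ to (7). ∎

### C. The zero-point energy

Let $t_z=\partial_zv_z=-8Q_zQ_z'+O(\lambda^2)$, so that $(t_z,t_z)=64/15+O(\lambda^2)$. Define

$$P_z=1-\frac{t_z\otimes t_z}{(t_z,t_z)},\qquad K_z=8u_zR_zu_z,\qquad\zeta(z)=\tfrac12\mathrm{Tr}\big[\sqrt{1-P_zK_zP_z}-1\big],$$

where $u_z$ acts by multiplication and $\zeta$ is needed only for real $z$. The operator $1-K_z$ is the elastic matrix of the static polaron, and $\zeta$ is the zero-point energy of its transverse modes. Put

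$$E_*=\alpha^2\mathcal V(0)+\zeta(0)-\tfrac12,\qquad E_*+V(X)=\alpha^2\mathcal V(\lambda X)+\zeta(\lambda X)-\tfrac12 .$$

**Lemma 3.** *The trace norm of $K_z$ is uniformly bounded in the strip. For real $z$ and $X$,*

$$0\le P_zK_zP_z\le1-c,\qquad V(X)=\Delta\sin^2\pi X+o(\Delta+M^{-1}),\qquad\alpha^2\nu_z^2\le C\Delta^2/M .$$

*Proof.* The operator $u_z(1-\nabla^2)^{-1/2}$ has bounded Hilbert–Schmidt norm, which gives the trace bound. For real $z$ we have $K_z\ge0$ and

$$\|w\|^2-(w,K_zw)=\inf_{f\perp u_z}\big\{\|w-8u_zf\|^2+8(f,(A_z-8u_z^2)f)\big\}.$$

Write $f=aQ_z'+f_\perp$ with $f_\perp\perp Q_z'$. By (4), the second term is at least $c\|f_\perp\|^2-o(a^2)$. Since $8u_zQ_z'=-t_z+o(1)$, the sum is at least $c\|w\|^2$ when $w\perp t_z$.

A bounded $\lambda$-periodic function that is analytic in $|\mathrm{Im}\,z|\le1$ has $m$th Fourier coefficient $O(e^{-2\pi|m|/\lambda})$. As $\mathcal V$ is even,

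$$\mathcal V(z)=\mathcal V(0)+D\sin^2(\pi z/\lambda)+O(e^{-4\pi/\lambda}).$$

The error is $o(D)$ because $4\pi>\pi^2$. Likewise $|\mathcal V'|\le CD/\lambda$ on the real axis. The Hellmann–Feynman formula gives $\mathcal V'=\frac14\nu_z(Q_zQ_z',t_z)$, so $|\nu_z|\le CD/\lambda$. This is the last claim.

For $0\le s\le1$, the function $\det(1-sP_zK_zP_z)-1$ is periodic, analytic and $O(s)$ in the strip. On the real axis it therefore varies by $O(se^{-2\pi/\lambda})$, and there the determinant is at least $c$. The identity

$$\zeta(z)=\frac1{2\pi}\int_0^\infty\ln\det\Big(1-\frac{P_zK_zP_z}{1+\omega^2}\Big)d\omega$$

shows that $\zeta$ varies by $O(e^{-2\pi/\lambda})$. This is $o(\Delta+M^{-1})$, because $\Delta+M^{-1}\ge2\sqrt{\Delta/M}\ge ce^{-\pi^2/2\lambda}$. ∎

## III. Self-Trapping Line

Call a quantity *negligible* if it is $O(J^{-n})$ for every $n$. Put

$$\ell=J\lambda^3,\qquad\epsilon=(\lambda+\Delta^2)/M=o(\Delta+M^{-1}).$$

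The hypothesis $J\ge\lambda^{-7}$ gives $\lambda\ell\ge J^{3/7}$ and $J/\ell^2\le\lambda$. Also $\ell=o(\alpha^2)$ and $M\to\infty$. A small number $\delta>0$ is held fixed as $\lambda\to0$.

Let $T$ translate the electron and the deformation by one site. The sector $k$ consists of functions with $\Psi\circ T=e^{ik}\Psi$, with integrals taken over a fundamental domain of $T$. Define

$$\Gamma(G)=|\nabla_qG|^2+\tfrac J2\sum_\pm|G(x\pm1,q)-G(x,q)|^2 .$$

For real invariant $G$, expanding the kinetic terms gives the localization formula

$$\big|\langle G\Psi,HG\Psi\rangle-\mathrm{Re}\langle G^2\Psi,H\Psi\rangle\big|\le\langle\Psi,\Gamma(G)\Psi\rangle.\tag{8}$$

### A. The polaron coordinate

Let $\gamma(X)_n=\alpha^2g^{-1}v_{\lambda X}(\lambda n)$, cut off smoothly and covariantly between $|n-X|=\ell/2$ and $\ell$. The cutoff changes $\gamma$ and its derivatives negligibly.

Let $s$ be arclength on this curve in $\ell^2(\mathbb Z)$, with tangent $\tau=d\gamma/ds$ and curvature $\kappa=d\tau/ds$. By Lemma 1,

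$$\Big(\frac{ds}{dX}\Big)^2=M(1+O(\lambda^2)),\quad|\kappa|\le\frac C\alpha,\quad\Big|\frac{d\kappa}{ds}\Big|\le\frac C{\alpha^2},\quad|\gamma(s)-\gamma(s')|\ge c\min(|s-s'|,\alpha).\tag{9}$$

We measure the distance from the curve by

$$\rho(x,q)=\inf_{X_0}\Big\{\frac1\alpha\Big[\sum_{|n-X_0|\le3\ell}(q_n-\gamma(X_0)_n)^2\Big]^{1/2}+\frac{|x-X_0|}\ell\Big\}.$$

This function is invariant, and $\Gamma(\rho)\le2J/\ell^2\le2\lambda$.

In the tube $\rho<6\delta$, define $X(x,q)$ as the zero of $\tau(X)\cdot(q-\gamma(X))$ near an almost optimal $X_0$. The $s$-derivative of this expression is $-1+O(\delta)$, so the zero exists and is locally unique. By the last bound in (9), it does not depend on the choice of $X_0$, and it does not change when the electron hops within the tube.

Put $\eta=q-\gamma(X)$ and $I=\{n:|n-X|\le2\ell\}$. In the tube, $\eta\perp\tau$, $x\in I$ and $|\eta1_I|\le C_1\delta\alpha$.

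Identify the spaces $\tau^\perp$ by the rotation generated by $\kappa\otimes\tau-\tau\otimes\kappa$. Then

$$|dq|^2=j^2ds^2+|d\eta|^2,\qquad j=1-\kappa\cdot\eta=1+O(\delta),\qquad|\nabla_qX|^2\le(1+C\delta)/M .$$

Locally only finitely many oscillators take part in this change of variables. We use Lebesgue measure for them, and the others are spectators.

For $\Psi$ supported in the tube, set $Y(X)=(j\,ds/dX)^{1/2}\Psi$. This is a function of $(x,\eta)$, extended by zero, and $\|\Psi\|^2=\int_0^1\|Y\|^2dX$. Substitution gives

$$\langle\Psi,(H-E_*)\Psi\rangle=\int_0^1\Big\{\big\|j^{-1}(\partial_s+O(\alpha^{-1}))Y\big\|^2+\big\langle Y,(V+\mathsf h+r\cdot\eta+O(\alpha^{-2}))Y\big\rangle\Big\}dX.\tag{10}$$

The $O$-terms are bounded functions. They come from the $s$-derivative of the Jacobian, the curvature potential $-|\kappa|^2/4j^2$, and the negligible cutoff errors. With $z=\lambda X$ and $\psi_n=\sqrt\lambda\,u_z(\lambda n)$, the other quantities are

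$$\mathsf h=\mathsf A+N_\perp-\mathsf B-\zeta,\qquad\mathsf A=\alpha^2A_z,\qquad\mathsf B=g(\tilde\eta_x-\psi^2\cdot\tilde\eta),\qquad r=\tfrac12\gamma-g\psi^21_I .$$

Here $N_\perp$ counts phonons in $\tau^\perp$. We set $\tilde\eta=\eta1_I$ when $|\eta1_I|\le C_1\delta\alpha$ and $\tilde\eta=0$ otherwise, which defines $\mathsf h$ outside the tube as well. Lemma 3 gives $|r|^2\le C\epsilon$.

### B. The transverse motion

Let $\Omega>0$ be the ground state of $H_2=N_\perp-\frac14\eta\cdot K_z\eta$. Its energy is $\zeta\le0$, up to a negligible error. By Lemma 3, the Gaussian $\Omega^2$ has bounded covariance, $H_2$ has a gap at least $c$, and $H_2\ge cN_\perp-C$. Hence

$$H_2-\zeta\ge c(N_\perp+1)\quad\text{on }\Omega^\perp.\tag{11}$$

Define

$$\Phi_0=\psi\Omega,\qquad\Phi_1=\alpha^{-2}R_z\mathsf B_0\Phi_0,\qquad\Phi=\Phi_0+\Phi_1,\qquad\mathsf B_0=g(\eta_x-\psi^2\cdot\eta).$$

The state $\psi$ decays on the scale $1/\lambda$, and a window of $O(\ell)$ sites contains $o(\alpha^2)$ oscillators. So $\Phi_0$ gives negligible weight to the event that $|x-X|$ exceeds a fixed fraction of $\ell$, or that the norm of $\eta$ in the window exceeds a fixed fraction of $\alpha$. The same holds for $\Phi_1$, because $R_z$ preserves exponential decay by the maximum principle.

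**Lemma 4.** *We have $\|\Phi_1\|+\|\partial_s\Phi_0\|+\|\partial_s\Phi\|\le C/\alpha$ and $\langle\Phi,(\mathsf h+r\cdot\eta)\Phi\rangle=O(\alpha^{-2})$. For every $Y$, with $f=\langle\Phi_0,Y\rangle$,*

$$\langle Y,(\mathsf h+r\cdot\eta)Y\rangle\ge c\|Y-f\Phi_0\|^2-C\epsilon\|Y\|^2 .$$

*Proof.* The ratio $\Phi_1/\Omega$ is linear in $\eta$. Its coefficient matrix $g\alpha^{-2}\sqrt\lambda\,R_zu_z$ has Hilbert–Schmidt norm $O(1/\alpha)$, and so has its $z$-derivative. The vector $\partial_z\psi$ is bounded. So is $\partial_z\Omega$, because the derivative of the covariance has bounded Hilbert–Schmidt norm. Since $dz/ds\asymp1/\alpha$, the first claim follows. Gaussian moment bounds also give

$$\|N_\perp\Phi_1\|\le C/\alpha,\qquad\|\mathsf B\Phi_1\|\le Cg/\alpha\le C\lambda^{-1/2}.$$

Let $\Pi$ project the electron on $\psi$. Then $\mathsf A\Phi_1=\mathsf B_0\Phi_0$ and $\Pi\mathsf B_0\Phi_1=\frac14(\eta\cdot K_z\eta)\Phi_0$. Up to a negligible vector,

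$$\mathsf h\Phi=(N_\perp-\zeta)\Phi_1-(1-\Pi)\mathsf B\Phi_1.\tag{12}$$

Both $\langle\Phi_1,\mathsf B\Phi_1\rangle$ and $\langle\Phi,r\cdot\eta\,\Phi\rangle$ vanish by parity in $\eta$. This proves the second claim.

Put $\|w\|_*^2=\langle w,(\mathsf A+N_\perp+1)w\rangle$. The vector (12) lies in the range of $1-\Pi$, where $\mathsf A\ge c\alpha^2$. Therefore

$$|\langle(\mathsf h+r\cdot\eta)\Phi,w\rangle|\le C(\lambda^{-1/2}\alpha^{-1}+|r|)\|w\|_*\le C\sqrt\epsilon\,\|w\|_*.\tag{13}$$

Now let $w\perp\Phi_0$. Write $w=\psi\chi+w'$ with $\chi\perp\Omega$ and $\Pi w'=0$. We have $\Pi\mathsf B\Pi=0$. Sobolev's inequality and (4) give $|\langle w',\mathsf Bw'\rangle|\le C\delta\langle w',\mathsf Aw'\rangle$. For a small fixed $\theta\ge C\delta$, completing the square at each $\eta$ yields

$$\langle w,(\mathsf A-\mathsf B)w\rangle\ge\theta\langle w',\mathsf Aw'\rangle-\frac{\langle\chi,\tilde\eta\cdot K_z\tilde\eta\,\chi\rangle}{4(1-2\theta)}.$$

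Here $\tilde\eta\cdot K_z\tilde\eta\le\eta\cdot1_IK_z1_I\eta$, and $1_IK_z1_I-K_z$ has negligible trace norm. Any symmetric $K'$ obeys $\pm\eta\cdot K'\eta\le C\|K'\|_{\rm tr}(N_\perp+1)$. For small $\theta$, (11) therefore gives $\langle w,\mathsf hw\rangle\ge c\|w\|_*^2$.

Apply this to $w=Y-f\Phi$. Together with (13) and $|\langle w,r\cdot\eta\,w\rangle|\le C|r|\|w\|\|w\|_*$, it proves the last claim. ∎

### C. Reduction to one coordinate

Choose smooth nonnegative functions of $\rho$ with $\theta_1^2+\theta_2^2=1$, where $\theta_1=1$ for $\rho\le\delta$ and $\theta_1=0$ for $\rho\ge2\delta$. Given $\Psi$ in the sector $k$, let $Y$ correspond to $\theta_1\Psi$. Define the *envelope* of $\Psi$ by $f(X)=\langle\Phi_0,Y(X)\rangle$. It satisfies $f(X+1)=e^{ik}f(X)$.

**Lemma 5.** *For every such $\Psi$,*

$$\begin{aligned}\langle\Psi,(H-E_*)\Psi\rangle\ge{}&\int_0^1\Big\{\frac{1-C\delta}M|f'|^2+V\|Y\|^2+c\|Y-f\Phi_0\|^2\Big\}dX\\&+c_\delta\alpha^2\|\theta_2\Psi\|^2-C\epsilon\|\Psi\|^2.\end{aligned}\tag{14}$$

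*Conversely, for every $f\in H^1$ with $f(X+1)=e^{ik}f(X)$, there is a state $\Psi_f$ of the sector $k$, supported in $\rho\le2\delta$, whose $X$-density is $n_f=(1+O(\alpha^{-2}))|f|^2$ and which satisfies*

$$\langle\Psi_f,(H-E_*)\Psi_f\rangle\le\int_0^1\Big\{\frac{1+C\delta}M|f'|^2+(V+C\epsilon)n_f\Big\}dX.\tag{15}$$

*Proof.* We first bound the energy of $\theta_2\Psi$, by localizing the electron as in [16]. Use intervals of length $\delta\ell/2$, at a cost $CJ/(\delta\ell)^2=o(1)$. For the interval centered at $m$, use

$$N\ge\sum_{|n-m|\le4\ell}\left(\tfrac14q_n^2-\tfrac12\right).$$

The constants contribute $O(\ell)=o(\alpha^2)$. At fixed $q$, what remains is at least $\alpha^2$ times (2), with $u$ the normalized modulus of the localized electron state. If (2) were at most $-1/3+o(1)$, then (S) would give $\rho\le\delta/2+o(1)$ on the support of that state. But $\rho\ge\delta$ there. Hence $\theta_2(H-E_*)\theta_2\ge c_\delta\alpha^2\theta_2^2$. This inequality is translation invariant, so it holds in each sector.

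For $\theta_1\Psi$, use (10), Lemma 4 and $|df/ds|\le\|\partial_sY\|+C\alpha^{-1}\|Y\|$. By (8), the error from splitting $\Psi$ is at most $C\delta^{-2}\lambda\|1_{\rho\ge\delta/2}\Psi\|^2$. Since $\Phi_0$ has negligible weight on $\rho\ge\delta/2$, this error is bounded by

$$o(1)\Big[\|\theta_2\Psi\|^2+\int\|Y-f\Phi_0\|^2dX\Big]$$

plus a negligible multiple of $\|\Psi\|^2$. It is absorbed in (14).

For (15), take the function in the tube that corresponds to $f\Phi$ and multiply it by $\theta_1$. By (8) and (12), the cutoff has a negligible effect. Then (10) and Lemma 4 give the bound. ∎

### D. The band and the mass

Suppose $p$ is bounded. The coefficients $c$ and $c_\delta\alpha^2$ in (14) are much larger than $1/M$. So Lemmas 3 and 5, followed by $\delta\to0$, give

$$M[E(k)-E_*]=\varepsilon_p(k)+o(1).\tag{16}$$

This is the first assertion of (b). If instead $p\to\infty$, then $\varepsilon_p(0)=O(\sqrt p)$, and the same lemmas give

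$$E(0)-E_*=o(\Delta).\tag{17}$$

*A variational formula for the mass.* The energy $E(0)$ is a simple isolated eigenvalue in the sector $k=0$ [2]. Its normalized eigenfunction $\Psi_0$ is positive, because $e^{-tH}$ improves positivity. Write $\langle\cdot\rangle$ for expectations in $\Psi_0$. The ground-state representation reads

$$\langle G\Psi_0,(H-E(0))G\Psi_0\rangle=\mathcal D(G)\le\langle\Gamma(G)\rangle,\tag{18}$$

$$\mathcal D(G)=\int\Big\{|\nabla_qG|^2\Psi_0^2+J|G(x+1,q)-G(x,q)|^2\,\Psi_0(x,q)\Psi_0(x+1,q)\Big\}.$$

If $F$ is real and $F\circ T=F+1$, the choice $G=e^{ikF}$ gives $E(k)-E(0)\le k^2\mathcal D(F)$. For small $k$ the true ground state is $e^{ikx}(\Psi_0+ik\Psi_1+O(k^2))$ with $\Psi_1$ real. By (18), $F=x+\Psi_1/\Psi_0$ then has $\mathcal D(F)=E''(0)/2$. Thus

$$\frac{m_{LP}}{m^*}=M\min_F\mathcal D(F)\ge M\,\frac{E(k)-E(0)}{k^2}.\tag{19}$$

This is a form of the known relation between mass and diffusion constant [17]. It proves the bound on $W$ in (c). For the Mathieu operator, the same formula gives $\varepsilon_p''(0)/2=1/\int_0^1\varphi_p^{-2}$.

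*The exterior of the tube.* We use Agmon's method [18]. Let $\ln G$ rise linearly in $\rho$ from $0$ at $5\delta/2$ to $J\lambda^5$ at $3\delta$, and be constant elsewhere. Then $\Gamma(G)\le C_\delta\lambda^2\alpha^2\theta_2^2G^2$ and $\theta_1G=\theta_1$. Since $\Delta+M^{-1}=o(\alpha^2)$, inserting $G\Psi_0$ in (14) and (18) gives $\|\theta_2G\Psi_0\|\le1$. Hence

$$\langle1_{\rho\ge3\delta}\rangle\le e^{-2J\lambda^5},\qquad\text{where }J\lambda^5\gg\sqrt p+\ln J.\tag{20}$$

Let $\theta_3(\rho)$ be a cutoff equal to $1$ for $\rho\le4\delta$ and to $0$ for $\rho\ge5\delta$. Take $F=x+\theta_3\,(h(X)-x)$, where $h(X+1)=h(X)+1$, $h(0)=0$ and $h'$ is bounded. Then $\Gamma(F)\le J^C$ everywhere, so (19) and (20) give

$$\frac{m_{LP}}{m^*}\le(1+C\delta)\big\langle h'(X)^2\,1_{\rho<3\delta}\big\rangle+e^{-J\lambda^5}.\tag{21}$$

*The mass in (b).* By (14) and (16), the envelope of $\Psi_0$ has norm $1-o(1)$ and minimizes the Mathieu form up to $O(\delta)+o(1)$. The Mathieu ground state is isolated. So the distribution of $X$ modulo 1 is within $O(\sqrt\delta)+o(1)$ of $\varphi_p^2$ in total variation.

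Choose $h'=\varphi_p^{-2}/\int\varphi_p^{-2}$ in (21) and let $\delta\to0$. This gives $m_{LP}/m^*\le1/\int\varphi_p^{-2}+o(1)$. The reverse inequality follows from (16) and (19), by taking first $\lambda\to0$ and then $k\to0$.

*The lower bound in (c).* Fix a small $\beta$ and take $\delta\ll\beta$. Let $S$ be even, of period 1, and zero for $|X|\le\beta$, with

$$S(X)=(1-\beta)\sqrt p\int_\beta^{|X|}\sin\pi t\,dt\qquad(\beta\le|X|\le\tfrac12).$$

Put $G=\theta_3e^{S(X)}$. On $\rho<3\delta$ we have $\Gamma(G)\le(1-\beta)\Delta G^2\sin^2\pi X$. By (20), the rest of $\langle\Gamma(G)\rangle$ is negligible. Equations (14), (17) and (18) give

$$\beta\langle G^2\sin^2\pi X\rangle\le o(1)\langle G^2\rangle+o(1).$$

Since $G\le1$ within $\beta$ of the integers, it follows that $\langle G^2\rangle\le2$. In (21), take $h'=1/2\beta$ within $\beta$ of the half-integers and $h'=0$ elsewhere. Then

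$$m_{LP}/m^*\le C\beta^{-2}e^{-2S(1/2-\beta)}=C\beta^{-2}e^{-(2/\pi-O(\beta))\sqrt p}.$$

As $\beta$ is arbitrary, the bound follows.

*The upper bound in (c).* Suppose $\Delta\to0$, so that $\epsilon=o(1/M)$ and $p\le M$. Remove the barrier by setting $\bar H=H-\theta_3V(X)$. Lemma 5 holds for $\bar H$ with $V=0$. Its band therefore satisfies

$$\bar E(0)=E_*+o(1/M),\qquad\bar E(\pi)-\bar E(0)\ge9/M .$$

Let $\bar\Psi>0$ be its ground state, $\bar{\mathcal D}$ the corresponding form (18), and $L=\ln(\bar\Psi/\Psi_0)$. The inequality $4\sinh^2(t/2)\ge t^2$ gives

$$\bar{\mathcal D}(L)\le\mathcal D(e^L)=\langle\bar\Psi,(H-E(0))\bar\Psi\rangle\le2\Delta .$$

Let $a$ be a large constant. Let $\chi$ fall linearly in $L$ from $1$ at $L=a\sqrt p$ to $0$ at $L=2a\sqrt p$, and be constant elsewhere. Then $\bar{\mathcal D}(\chi)\le2/(a^2M)$.

We claim that $\|\chi\bar\Psi\|\ge1/2$. Otherwise $\|(1-\chi)\bar\Psi\|\ge1/2$. By (14) for $\bar H$, the envelope of $(1-\chi)\bar\Psi$ then has derivative of norm $O(1/a)$, so it is everywhere at least $1/4$. Its transverse remainder $Y-f\Phi_0$ has norm $O(M^{-1/2})$.

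By (14) and (17), the envelope $f_0\ge0$ of $\Psi_0$ has $\int f_0^2\to1$ and $\int f_0'^2\le p$. Hence $\sup f_0\le Cp^{1/4}$ and $\int f_0\ge cp^{-1/4}$. Consequently

$$\langle\Psi_0,(1-\chi)\bar\Psi\rangle\ge cp^{-1/4}-CM^{-1/2}\ge c'p^{-1/4}.$$

But $\Psi_0\le e^{-a\sqrt p}\bar\Psi$ wherever $\chi<1$, so this overlap is at most $e^{-a\sqrt p}$. The contradiction proves the claim.

Finally, let $F$ be the minimizer in (19). Since $\bar\Psi\le e^{2a\sqrt p}\Psi_0$ on the support of $\chi$,

$$\frac9{4M}\le\bar{\mathcal D}(\chi e^{i\pi F})\le\frac2{a^2M}+\pi^2e^{4a\sqrt p}\,\mathcal D(F).$$

Thus $m_{LP}/m^*\ge ce^{-4a\sqrt p}$. This completes the proof of the Theorem. ∎

### E. Location of the line

**Corollary.** *Fix $\mathcal R>1$ and put $\Theta=\pi^2J/g^2-\ln J+\frac32\ln\ln J$. There are $\lambda_0,C_0>0$ such that, for large $J$ and $J^{-1/7}\le\lambda\le\lambda_0$:*

- *if $\Theta>C_0$, then $m^*<\mathcal R\,m_{LP}$ and $MW>\pi^2/\mathcal R$;*
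- *if $\Theta<-C_0$, then $m^*>\mathcal R\,m_{LP}$ and $MW<\pi^2/\mathcal R$.*

*Proof.* At $p=0$ we have $\varphi_p=1$ and $\varepsilon_p(k)=k^2$. For small $\lambda$, part (b) therefore gives the first pair of inequalities when $p$ is below some positive constant. Part (c) gives the second pair when $p$ is above another constant. With $y=\pi^2J/g^2$, part (a) reads

$$\tfrac12\ln p=\ln J-y-\tfrac32\ln y+O(1).$$

Solving for $y$ gives the statement. ∎

Every fixed threshold for the excess mass or for the band narrowing thus gives the line (1). Changing the threshold changes only the $O(1)$ term, so the relative width of the transition is $O(1/\ln J)$.

To display the sharpness, let $g=b\pi\sqrt{J/\ln J}$ with $b$ fixed and $J\to\infty$. Then

$$\frac{m^*}{m_0}\sim\frac{32}{15}J^2\lambda^4\quad(0<b<1),\qquad\ln\frac{m^*}{m_0}\ge J^{\,1-b^{-2}-o(1)}\quad(b>1).$$

The exponent $1-b^{-2}$ is exact for $1<b<\sqrt2$, where $\Delta\to0$.

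## IV. On Adiabaticity and Dimensionality

On the line (1) we have $\lambda\sim\pi^2/(2\ln J)\to0$, whereas $g=1+\sqrt J$ gives $\lambda\to1/2$. The polaron therefore becomes exponentially heavy while it still extends over a number of sites of order $\ln J$.

The energies analyzed in [3] do not register this change at leading order. For every fixed $b$, (16) and (17) give $E(0)\sim-g^4/12J$. Since $E(0)$ is concave in $J$ and in $g$, this asymptotic relation may be differentiated. With the kinetic energy measured from the band bottom,

$$E_{kin}\sim\tfrac13J\lambda^2,\qquad E_{ph}\sim\tfrac23J\lambda^2,\qquad E_{int}\sim-\tfrac43J\lambda^2$$

on both sides of the line. Loss of mobility and contraction to a small polaron are thus separate events in the adiabatic limit. We have located the first. We have not evaluated the inflection-point criteria of [3,4].

The results are asymptotic, and their constants have not been computed. They do not conflict with the data of [3] for $J\le9$. Indeed, $\pi\sqrt{J/\ln J}$ falls below $\sqrt J$ only when $J>e^{\pi^2}\approx2\times10^4$. The Theorem does not cover $\lambda<J^{-1/7}$ or $\lambda$ of order one.

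The mechanism requires a stable static polaron of arbitrarily large radius. For local coupling, such a polaron exists only in one dimension [19], so (1) should not be extrapolated to higher dimensions.

## V. Conclusion

For the quantum Holstein chain at large $J$ and small $\lambda$, the onset of self-trapping is governed by the single parameter $p\asymp J^2\lambda^3e^{-\pi^2/\lambda}$. The mass has the Landau–Pekar value when $p\to0$, follows an explicit Mathieu crossover at finite $p$, and grows at least as fast as $\exp[(2/\pi-o(1))\sqrt p\,]$ when $p\to\infty$. This fixes the self-trapping line (1) to within the width of the transition.
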